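\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\Cat{\mathrm{Cat}}
\def\Nar{\mathrm{Nar}}
\def\Krew{\mathrm{Krew}}
\def\Hilb{\mathrm{Hilb}}
\def\sgn{\mathrm{sgn}}
\def\id{\mathrm{id}}
\def\symm{\mathfrak{S}}
\def\sx{\mathsf{x}}
\def\sy{\mathsf{y}}
\newcommand{\qbin}[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix}\right]_{#3}}

\begin{document}

\title[Nonnegative $q$-Kreweras and $q$-Narayana numbers]
{Nonnegative $q$-Kreweras and $q$-Narayana numbers\\ for reflection groups, and cyclic sieving}
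\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiner and Sommers refined the $q$-Catalan number of a Weyl group into
$q$-Kreweras numbers, some of which have negative coefficients. They proved
cyclic sieving in the classical types and found $q$-Narayana numbers in types
$A,B,C$. For every irreducible well-generated complex reflection group we
construct $q$-Kreweras numbers with nonnegative coefficients, one for each
class of parabolic subgroups, which exhibit cyclic sieving and add up exactly
to the $q$-Catalan number. Their sums over a fixed rank are palindromic
$q$-Narayana numbers, given in all types by a specialization of one Macdonald
polynomial. In types $A,B,C,D$ we also compute the individual $q$-Kreweras
numbers.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

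The {\it Catalan}, {\it Narayana} and {\it Kreweras numbers} count noncrossing
partitions in total, by number of blocks, and by block sizes. Each family is
obtained by summing the next. This paper lifts all three to polynomials in
$\NN[q]$, for every irreducible well-generated reflection group, so that both
summations remain exact and all three families exhibit cyclic sieving. The main
result is Theorem~\ref{main}, whose three parts are proved in
Sections~\ref{sec:def}, \ref{sec:nar} and \ref{sec:csp}.
Theorems~\ref{narayana} and \ref{classical} give further properties and formulas.

Throughout, $W\subset GL(V)$ is an irreducible well-generated complex
reflection group of rank $r$, with degrees $d_1\le\dots\le d_r=h$. This includes
all irreducible finite Coxeter groups. Put $[n]_q=(1-q^n)/(1-q)$ and
$$
\Cat(W,m;q):=\prod_{i=1}^r\frac{[m-1+d_i]_q}{[d_i]_q}.
$$

\subsection{Kreweras numbers for other $W$ and other $m$}

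\begin{definition}
An integer $m\ge2$ is {\it admissible} if there is a $W$-equivariant polynomial
map $\theta:V\to V$, homogeneous of degree $m$, with $\theta^{-1}(0)=\{0\}$ and
with $m^r$ distinct fixed points. We also call $\theta$ admissible.
\end{definition}

Section~\ref{sec:csp} shows that $m=sh+1$ is admissible for every $s\ge1$.
For a Weyl group, so is every $m\ge 2$ that is {\it very good} in the sense of
\cite{RS}, that is, odd in types $B,C,D$ and prime to $h$ in the other types.

A {\it flat} $X$ is an intersection of reflecting hyperplanes. Write $[X]$ for
its $W$-orbit, $W_X$ for its pointwise stabilizer, and $p_X$ for the
characteristic polynomial of the arrangement induced on $X$. The Kreweras
number of $[X]$ is $p_X(m)/[N(W_X):W_X]$.

\subsection{Cyclic sieving}

Fix a Coxeter element $c$. We regard Armstrong's set $NC^{(s)}(W)$ \cite{Arm}
as the set of factorizations $c=w_0w_1\cdots w_s$ whose reflection lengths add
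up to $r$. The associated multichain is $w_0\le w_0w_1\le\cdots$, and the
{\it type} of the factorization is $[V^{w_0}]$. A generator of $\ZZ/sh\ZZ$ acts,
preserving types, by
\begin{equation}\label{action}
(w_0,w_1,\dots,w_s)\longmapsto (gw_0g^{-1},\,g,\,w_1,\dots,w_{s-1}),
\qquad g=cw_sc^{-1}.
\end{equation}
The values of $\Cat(W,sh+1;q)$ at $(sh)$-th roots of unity count fixed points of
this action; see \cite{BR,KM}. Bessis and Reiner \cite[\S6]{BR} asked for
$q$-Narayana and $q$-Kreweras numbers that refine such cyclic sieving.

\subsection{Earlier $q$-Kreweras and $q$-Narayana numbers}

For Weyl groups, Reiner and Sommers \cite{RS} used Springer theory to write
$\Cat(W,m;q)$ as a sum of polynomials indexed by nilpotent orbits. Those orbits
that are principal in a Levi subalgebra correspond to the classes $[X]$. For
these they proved nonnegativity, and cyclic sieving in the classical types.
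The remaining orbits are needed in the sum, but their polynomials vanish at
$q=1$ and so have negative coefficients.

In types $A,B,C$, grouping the orbits by a statistic $d(\mathcal O)$ gives
$q$-Narayana numbers in $\NN[q]$. The other types were left open in \cite{RS},
and there the same grouping can fail to be nonnegative. For $E_6$, $m=5$ and
$d(\mathcal O)=3$, the tables of \cite{RS} give $q^{10}+q^8-q^6$.

Later work treats the {\it coincidental} groups, whose degrees form an
arithmetic progression. Reiner, Shepler and Sommers \cite{RSS} gave $q$-Narayana
numbers for these groups. Kim \cite{Kim} refined them into nonnegative
$q$-Kreweras numbers with cyclic sieving in the real coincidental types
$A,B,H_3,I_2$. The results below remove the coincidental hypothesis.

\subsection{Results}

The numbers $h-d_i$ are the codegrees of $W$. They can always be listed as
\begin{equation}\label{codegrees}
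0,\ a,\ \dots,\ (\lambda_1-1)a,\qquad b,\ b+a,\ \dots,\ b+(\lambda_2-1)a
\end{equation}
for a partition $\lambda=(\lambda_1,\lambda_2)$ of $r$. For a coincidental group
we take $\lambda=(r)$ and let $a$ be the common difference, and $b$ plays no
role. For the other groups we use the following table, in which
$G(2,2,r)$ is type $D_r$.
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|}\hline
W&G(e,e,r)&G_{24}&G_{27}&F_4&G_{29}&H_4&G_{33}&G_{34}&E_6&E_7&E_8\\ \hline
a&e&8&18&4&8&10&6&12&3&4&6\\
b&(r-1)e-r&10&24&6&12&18&8&18&4&6&10\\
\lambda&(r-1,1)&(2,1)&(2,1)&(2,2)&(3,1)&(2,2)&(3,2)&(4,2)&(3,3)&(5,2)&(4,4)\\ \hline
\end{array}
$$
Let $\tilde H_\lambda[\,\cdot\,;q_1,q_2]$ be the modified Macdonald polynomial,
normalized so that $\tilde H_{(2)}=s_2+q_1s_{11}$. Square brackets denote
plethystic substitution, with $q$ and $z$ treated as variables.

\begin{definition}
The {\it $q$-Narayana numbers} of $W$ are defined by
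\begin{equation}\label{nar-def}
\sum_{k=0}^r\Nar(W,m,k;q)\,z^k:=
\frac{\tilde H_\lambda\big[z(1-q^{m-1})+q^{m-1}(1-q^h);\,q^{-a},q^{-b}\big]}
{\prod_{i=1}^r(1-q^{d_i})}.
\end{equation}
\end{definition}

Our $q$-Kreweras numbers $\Krew(W,[X],m;q)$ are given in
Definition~\ref{krew-def}, through the Hilbert functions of certain finite
subsets of $V/W$.

\subsubsection{Positivity, summation and cyclic sieving}

\begin{theorem}\label{main}
Let $W$ be irreducible and well-generated, and let $m$ be admissible.
\begin{enumerate}
\item[(i)] Each $\Krew(W,[X],m;q)$ lies in $\NN[q]$, and its value at $q=1$ is
$p_X(m)/[N(W_X):W_X]$.
\item[(ii)] One has
$$
\sum_{[X]:\,\dim X=k}\Krew(W,[X],m;q)=\Nar(W,m,k;q),
\qquad \sum_{k=0}^r\Nar(W,m,k;q)=\Cat(W,m;q).
$$
\item[(iii)] Let $m=sh+1$, let $d$ divide $sh$, and let $\zeta$ be a primitive
$d$-th root of unity. Then $\Krew(W,[X],m;\zeta)$ is the number of elements of
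type $[X]$ in $NC^{(s)}(W)$ fixed by the subgroup of order $d$ in $\ZZ/sh\ZZ$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), the explicit polynomial $\Nar(W,sh+1,k;q)$ exhibits cyclic
sieving on the elements of $NC^{(s)}(W)$ with $\dim V^{w_0}=k$. The principal
point of the theorem is the first identity in (ii). We prove it by mapping $V/W$
to the Hilbert scheme of $r$ points in the plane and applying Haiman's $n!$
theorem \cite{Ha1}.

\subsubsection{$q$-Narayana numbers}

The next result needs no hypothesis on fixed points.

\begin{theorem}\label{narayana}
Suppose that some equivariant map $\theta:V\to V$, homogeneous of degree
$m\ge2$, has $\theta^{-1}(0)=\{0\}$. Then $\Nar(W,m,k;q)$ lies in $\NN[q]$, and
its coefficients are symmetric about the exponent $\frac12((2r-k)(m-1)-kh)$.
If $W$ is coincidental, then
\begin{equation}\label{coinc}
\Nar(W,m,k;q)=q^{(r-k)(m-1-ka)}\qbin{r}{k}{q^a}
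\prod_{i=1}^k\frac{[m-1-(i-1)a]_q}{[d_i]_q}.
\end{equation}
\end{theorem}

Formula \eqref{coinc} is the one in \cite{RS} for types $A,B,C$ and in \cite{RSS}.

\begin{example}
For $D_4$ and $m=7$, put $Q=q^2$. The $q$-Narayana numbers for $k=4,3,2,1,0$ are
$$
1,\qquad Q(1+Q)^2[3]_Q,\qquad Q^4(3+2Q+3Q^2)[3]_Q,\qquad Q^7(1+Q)^2[3]_Q,
\qquad Q^{12}.
$$
\end{example}

\subsubsection{Formulas in the classical types}

In the classical types a class $[X]$ is recorded by the partition $\nu$ listing
the sizes of its blocks of coordinates, omitting the zero block. Thus
$|\nu|=r+1$ in type $A_r$, $|\nu|\le r$ in types $B_r,C_r$, and $|\nu|\le r-2$ or
$|\nu|=r$ in type $D_r$. Let $\ell(\nu)$ be the number of parts and $\nu'$ the
conjugate, and set $\|\nu\|=\sum_j(\nu'_j)^2$. Let $\mu=(\mu_1,\mu_2,\dots)$ list
the multiplicities of the parts, and put $\mu_{\ge2}=(\mu_2,\mu_3,\dots)$ and
$\hat m=(m-1)/2$. A $q$-multinomial with top entry $N$ and bottom entry $\mu$ has
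an implicit last part $N-|\mu|$, and is zero when this is negative.

\begin{theorem}\label{classical}
With the choices specified in Section~\ref{sec:classical}, the reversed
polynomial $q^{r(m-1)}\Krew(W,[X],m;q^{-1})$ equals
$$
\begin{cases}
\displaystyle q^{\|\nu\|-r-1}\frac1{[m]_q}\qbin{m}{\mu}{q}
&\text{in type }A_r,\\[3ex]
q^{2\|\nu\|}\qbin{\hat m}{\mu}{q^2}
&\text{in types }B_r,C_r,\text{ and in }D_r\text{ if }|\nu|\le r-2,\\[3ex]
q^{2\|\nu\|-r}\qbin{\hat m}{\mu}{q^2}
+q^{2\|\nu\|-2\ell(\nu)}\qbin{\hat m}{\mu_{\ge2}}{q^2}
\qbin{\hat m+1-|\mu_{\ge2}|}{\mu_1}{q^2}
&\text{in type }D_r\text{ if }|\nu|=r.
\end{cases}
$$
In the last case, if all parts of $\nu$ are even, then $\nu$ labels two classes
and the formula gives their sum. In type $A$, our $q$-Kreweras numbers equal
those of \cite{RS}.
\end{theorem}

Outside the classical types we do not obtain closed formulas for the individual
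$q$-Kreweras numbers. Their definition involves a choice of $\theta$ and of an
order on the classes of each dimension. Theorem~\ref{main} holds for every such
choice. The classification of reflection groups enters its proof in
Proposition~\ref{two-gens} and through results that we quote.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reviewing $V/W$ and defining the $q$-Kreweras numbers}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Vector fields on the orbit space}

Let $S=\CC[V]$, let $R=S^W=\CC[f_1,\dots,f_r]$ with $\deg f_i=d_i$, and let
$M=V/W$. The {\it type} of $p\in M$ is the class of the smallest flat containing
a lift of $p$. Let $T=\mathrm{Der}(R)$, graded by giving
$\partial_i=\partial/\partial f_i$ the degree $h-d_i$. A subscript $p$ on an
$R$-module denotes its fiber at $p$.

An equivariant polynomial map $\xi:V\to V$ is an invariant vector field, so it
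is an element of $T$. A map of degree $m$ has degree $m-1+h$ in $T$. Let
$I_\xi\subset S$ be the ideal generated by the coordinates of $\xi$. It consists
of the contractions of $\xi$ with $1$-forms, and the invariant $1$-forms are
generated by the $df_i$ \cite{So}. Hence
\begin{equation}\label{inv-ideal}
(S/I_\xi)^W=R/(\xi f_1,\dots,\xi f_r).
\end{equation}
In particular, the zeros of $\xi$ on $M$ are the images of its zeros on $V$.
Put $E=\frac1h\,\id=\sum_i\frac{d_i}{h}f_i\partial_i$.

The following is due to Saito \cite{Sa} and Dubrovin \cite{Du} for real groups,
and to Kato, Mano and Sekiguchi \cite{KMS} in general; see also \cite{KoMS}.

\begin{theorem}\label{saito}
There is a product $\circ$ making $T$ a commutative, associative, graded
$R$-algebra with unit $\partial_r$, such that the operator $U=E\circ(-)$ maps $T$
isomorphically onto the module of invariant vector fields. For suitable $f_i$,
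which we fix, the matrix of $U-f_r$ in the basis $(\partial_i)$ does not involve
$f_r$.
\end{theorem}

For real $W$ every $T_p$ is a Frobenius algebra. In types $A,D,E$, the fiber
$T_0$ at the origin is the Jacobi algebra of the simple plane curve singularity
of the same type; see \cite[Chapter 5]{He}.

\begin{lemma}\label{semisimple}
If $p$ has type $[X]$, then $U(p)$ is diagonalizable of rank $\dim X$.
\end{lemma}

\begin{proof}
The image of $U(p)$ consists of the values at $p$ of the invariant fields. This
is the tangent space to the stratum of $p$, of dimension $\dim X$. The function
$\det U$ is the discriminant, and $U(p)-u=U(p-u\partial_r)$. By
\cite[\S5]{Be} (see also \cite{Do1}), at a point of type $[Y]$ the discriminant
vanishes to order $r-\dim Y$ along the line in the direction $\partial_r$.
Applied at $p-u\partial_r$, this says that the algebraic and geometric
multiplicities of each eigenvalue $u$ agree.
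\end{proof}

\subsection{The definition}

We apply orbit harmonics \cite{GP,OR} to the fixed points of $\theta$. The idea
of studying these fixed points is due to Armstrong, Reiner and Rhoades \cite{ARR}.

For a finite set $Y\subset M$, filter $\CC[Y]$ by the images $\CC[Y]_{\le i}$ of
the invariants of degree at most $i$. Let $H_Y(q)$ be the Hilbert series of
$\mathrm{gr}\,\CC[Y]$, which is a graded quotient of $R$. We use three standard
facts, in which $t$ is a variable of degree $1$.
\begin{enumerate}
\item[(H1)] If $Y'\subset Y$, then $H_Y-H_{Y'}\in\NN[q]$. Indeed,
$\mathrm{gr}\,\CC[Y]\to\mathrm{gr}\,\CC[Y']$ is onto.
\item[(H2)] If scaling $V$ by a root of unity $\zeta$ preserves $Y$, then
$H_Y(\zeta)$ is the number of points of $Y$ that it fixes. Both equal its trace
on $\CC[Y]$.
\item[(H3)] If $A$ is a graded quotient of $R[t]$ without $t$-torsion and
$A/(t-1)=\CC[Y]$, then $A$ has Hilbert series $H_Y(q)/(1-q)$. Indeed, setting
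$t=1$ maps $A_i$ bijectively onto $\CC[Y]_{\le i}$.
\end{enumerate}

Let $\theta$ be equivariant and homogeneous of degree $m\ge2$, with
$\theta^{-1}(0)=\{0\}$. Let $Z\subset M$ be the image of its fixed points, and put
$$
\xi=\theta-t^{m-1}\id,\qquad C=R[t]/(\xi f_1,\dots,\xi f_r).
$$
By \eqref{inv-ideal}, $C/tC$ is finite-dimensional. So
$\xi f_1,\dots,\xi f_r,t$ is a regular sequence, and
\begin{equation}\label{hilbC}
C\text{ is free over }\CC[t],\text{ with Hilbert series }\Cat(W,m;q)/(1-q).
\end{equation}
The fixed point scheme of $\theta$ has length $m^r$ by B\'ezout's theorem, so it
is reduced exactly when $\theta$ is admissible. In that case $C/(t-1)=\CC[Z]$
and $H_Z=\Cat(W,m;q)$.

\begin{definition}\label{krew-def}
Fix an admissible $\theta$, and order the classes of flats so that their
dimensions weakly increase. Let $Z_X$, $Z_{<X}$, $Z_{\le X}$ be the sets of points
of $Z$ whose type is equal to, earlier than, and not later than $[X]$. Put
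$$
G_X(q):=H_{Z_{\le X}}(q)-H_{Z_{<X}}(q),\qquad
\Krew(W,[X],m;q):=q^{r(m-1)}G_X(q^{-1}).
$$
\end{definition}

The reversal serves only to match the conventions of \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
The $G_X$ lie in $\NN[q]$ by (H1). Their sum is $\Cat(W,m;q)$, which has degree
$r(m-1)$. So their reversals also lie in $\NN[q]$.

By equivariance, $\theta$ maps each flat $Y$ to itself. At a fixed point in $Y$
the operator $d\theta-1$ is invertible on $V$, hence on $Y$. So $Y$ contains
exactly $m^{\dim Y}$ fixed points. By M\"obius inversion, exactly $p_X(m)$ fixed
points lie in the set $X^\circ$ of points of $X$ that are in no smaller flat. The
group $N(W_X)/W_X$ acts freely on these fixed points, with quotient $Z_X$.
Finally, $G_X(1)=|Z_X|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mapping $V/W$ to the Hilbert scheme}\label{sec:hilb}
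%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two generators}

\begin{proposition}\label{two-gens}
The $R$-algebra $T$ is generated by homogeneous elements $\sx,\sy$ of degrees
$a,b$. (For a coincidental group, this is asserted for some $b>0$.)
\end{proposition}

\begin{proof}
By the graded Nakayama lemma it suffices to treat $T_0$. This algebra has a
basis in the degrees \eqref{codegrees}. Let $\mathfrak n$ be its maximal ideal.
For a coincidental or exceptional group, it is enough to show that
$\dim\mathfrak n/\mathfrak n^2\le2$. Indeed, $a$ is the least positive degree, and
for the exceptional groups in the table $b$ is the least degree not divisible by
$a$, so generators must occur in these degrees. The inequality is clear when
$r\le3$.

\smallskip\noindent{\sf The infinite families.}
For $v\in T$, the linear part of the field $E\circ v$ at $0\in M$ is the
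composite of $\mathrm{diag}(d_i/h)$ with multiplication by $v$ on $T_0$. So
this linear part has the same rank as that multiplication.

For $G(e,1,r)$ and $G(e,e,r)$, write $\sum x_i^{e+1}\partial/\partial x_i=E\circ\sx$.
This field sends the power sum of degree $je$ to a nonzero multiple of the power
sum of degree $(j+1)e$. The power sums of degrees $e,\dots,(r-1)e$ belong to a
system of basic invariants, so the rank is at least $r-2$. In type $A$ the same
argument applies with $e=1$, after projecting the field to $V$ and using the
power sums of degrees $2,\dots,r+1$ modulo decomposables. Thus
$\dim T_0/\sx T_0\le2$, and one further generator suffices. For $G(e,e,r)$ with
$r\ge3$, the algebra $T_0$ has larger dimension in degree $b$ than in degree
$b-e$, so the further generator has degree $b$.

\smallskip\noindent{\sf Types $F_4,H_4,E_6,E_7,E_8$.}
A local Frobenius algebra of dimension $4$ has $\mathfrak n^2\ne0$, and the
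Jacobi algebra of a plane curve singularity has two generators.

\smallskip\noindent{\sf The groups $G_{29},G_{32},G_{33},G_{34}$.}
Write $z_j$ for the basis vector $\partial_i$ of degree $j$, and $\doteq$ for
equality up to a nonzero scalar. Let $f$ be the basic invariant of degree $d$,
and restrict $T$ to the $f$-axis of $M$. The result is a graded algebra, free
over $\CC[f]$, in which $E\doteq fz_{h-d}$. By Lemma~\ref{semisimple}, $z_{h-d}$
is not nilpotent there. Each product below is therefore nonzero, and it lies in
a one-dimensional graded piece.
\begin{itemize}
\item $G_{29}$ has codegrees $0,8,12,16$. With $d=12$ we get $z_8^2\doteq z_{16}$.
\item $G_{32}$ has codegrees $0,6,12,18$. With $d=24$ we get $z_6^2\doteq z_{12}$.
\item $G_{33}$ has codegrees $0,6,8,12,14$. With $d=10$ we get $z_8^2\doteq fz_6$.
As $z_8^3$ and $z_8^4$ are nonzero, $z_6z_8\doteq z_{14}$ and $z_6^2\doteq z_{12}$.
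\item $G_{34}$ has codegrees $0,12,18,24,30,36$. With $d=30$ we get
$z_{12}^2\doteq z_{24}$, $z_{12}^3\doteq z_{36}$ and $z_{12}^4\doteq fz_{18}$.
\end{itemize}
In the last case, $z_{12}z_{18}$ is a nonzero combination of $z_{30}$ and $fz_0$.
If it were a multiple of $fz_0$, then $U$ would be invertible on the punctured
axis. This is impossible, since $30$ does not divide $\deg\det U=252$. Setting
$f=0$ now gives $\dim\mathfrak n/\mathfrak n^2\le2$ in all four cases.
\end{proof}

Thus $\mathrm{Spec}\,T$ is a closed subscheme of $M\times\CC^2$, flat of degree
$r$ over $M$. It defines a morphism
$$
\phi:M\longrightarrow\Hilb^r(\CC^2),
$$
which is equivariant when $\CC^*$ acts on the plane with weights $a,b$.

\subsection{The Procesi bundle}

Let $\mathcal B$ be the tautological bundle on $\Hilb^r(\CC^2)$, with fiber
$\CC[\sx,\sy]/I$ at $I$. The isospectral Hilbert scheme is the reduced scheme
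whose points are an ideal $I$ with an ordering of its $r$ points. The
pushforward $\mathcal P$ of its structure sheaf is a sheaf of algebras with an
$\symm_r$-action. Evaluation at the $i$-th point gives algebra maps
$\pi_i:\mathcal B\to\mathcal P$, which $\symm_r$ permutes. Haiman \cite{Ha1}
proved the following.
\begin{enumerate}
\item[(P1)] The sheaf $\mathcal P$ is a vector bundle whose fibers are regular
representations. Let $I_\lambda$ be the monomial ideal with standard monomials
$\sx^i\sy^j$ for $i<\lambda_{j+1}$. The fiber at $I_\lambda$ has bigraded
Frobenius series $\tilde H_\lambda$.
\item[(P2)] Suppose a fiber of $\mathcal B$ is a product $B'\times B''$ with
$\dim B'=r'$, and let $P',P''$ be the Procesi fibers for $B',B''$. Then the fiber
of $\mathcal P$ is a product of copies $P_J$ of $P'\otimes P''$, indexed by the
$r'$-subsets $J$ of $\{1,\dots,r\}$, and is induced from
$\symm_{r'}\times\symm_{r-r'}$. On $P_J$, the $\pi_i$ with $i\in J$ are the maps
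$B'\to P'$, and the others are the maps $B''\to P''$.
\end{enumerate}
Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of the permutation
representation $\CC^r$. The next fact is well known.

\begin{lemma}\label{hooks}
The map $v\mapsto\sum_i\pi_i(v)\epsilon_i$ extends to an algebra isomorphism
$\bigwedge\mathcal B\to(\mathcal P\otimes\bigwedge\CC^r)^{\symm_r}$.
\end{lemma}

\begin{proof}
This is a map between vector bundles of equal rank on a smooth variety, so we may
discard a subset of codimension two. Outside such a subset, either $\sx$ or $\sy$
generates $\mathcal B$ \cite[\S3.6]{Ha1}; say it is $\sx$. There $\mathcal P$ is
obtained by base change from $\CC[\sx_1,\dots,\sx_r]$ over its ring of symmetric
polynomials. The claim is then Solomon's theorem \cite{So} that the forms
$\sum_i\sx_i^j\,d\sx_i$, for $0\le j<r$, freely generate the invariant forms.
\end{proof}

Let $P$ be the module of sections of $\phi^*\mathcal P$. It is a graded
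$R$-algebra, free as an $R$-module, with an $\symm_r$-action and graded
$R$-algebra maps $\pi_i:T\to P$. Write
$$
F^{\pm}:=\tilde H_\lambda[\,\cdot\,;q^{\pm a},q^{\pm b}],\qquad
\Pi:=\prod_i(1-q^{d_i}),\qquad D:=\sum_i(h-d_i).
$$

\begin{lemma}\label{frob}
The Frobenius series of $P$ is $F^+/\Pi$.
\end{lemma}

\begin{proof}
The ideals $\phi(0)$ and $I_\lambda$ are homogeneous for the weights $a,b$, and
they have the same Hilbert function by \eqref{codegrees}. The homogeneous ideals
of $\CC[\sx,\sy]$ with a given Hilbert function form an irreducible variety
\cite{MS}. The $\symm_r\times\CC^*$-character of the fibers of $\mathcal P$ is
constant on this variety, so the fiber $P_0$ has Frobenius series $F^+$ by (P1).
Since $P$ is free over $R$, the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem~\ref{narayana} and Theorem~\ref{main}(ii)}\label{sec:nar}
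%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Formal identities}

Put $n=m-1$, and let $N_k(q)$ be the coefficient of $z^k$ in
$F^-[z(1-q^n)+(1-q^h)]/\Pi$. Since $F^-$ is homogeneous of degree $r$,
$$
\Nar(W,m,k;q)=q^{(r-k)n}N_k(q).
$$
By \eqref{codegrees}, two standard identities for Macdonald polynomials
\cite[\S3.5]{Ha2} become
\begin{equation}\label{mac}
F^-[1-u]=\prod_i(1-uq^{d_i-h}),\qquad F^+=q^D\,\omega F^-,
\end{equation}
where $\omega f[A]=(-1)^rf[-A]$ in degree $r$. Both $(1-q^n)+q^n(1-q^h)$ and
$q^h(1-q^n)+(1-q^h)$ equal $1-q^{n+h}$. So the first identity gives
\begin{equation}\label{sums}
\sum_kq^{(r-k)n}N_k(q)=\sum_kq^{kh}N_k(q)=\Cat(W,m;q).
\end{equation}
The second identity gives
$$
F^+[z(1-q^{-n})+(1-q^{-h})]=(-1)^rq^DF^-[zq^{-n}(1-q^n)+q^{-h}(1-q^h)].
$$
Since $\Pi(q^{-1})=(-1)^rq^{D-rh}\Pi(q)$, it follows that
\begin{equation}\label{palin}
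N_k(q^{-1})=q^{k(h-n)}N_k(q).
\end{equation}
This is the symmetry asserted in Theorem~\ref{narayana}.

Write $\mathsf e_k,\mathsf h_k$ for the elementary and complete symmetric
functions, and $(u;v)_k=\prod_{i=0}^{k-1}(1-uv^i)$. One has
$\tilde H_{(r)}[A;v,w]=(v;v)_r\,\mathsf h_r[A/(1-v)]$ and
$\mathsf h_k[(1-u)/(1-v)]=(u;v)_k/(v;v)_k$. For a coincidental group, taking
$v=q^{-a}$ gives
$$
N_k(q)=\qbin{r}{k}{v}\frac{(q^n;v)_k\,(q^h;v)_{r-k}}{\Pi},
$$
which is \eqref{coinc}.

\subsection{Positivity}

Let $\theta$ be as in Theorem~\ref{narayana}. By Theorem~\ref{saito},
$\theta=hE\circ\eta$ for an element $\eta\in T$ of degree $n$. Then
$\xi=hE\circ(\eta-t^n)$. In $P[t]$ put
$$
u_i=\pi_i(E),\qquad v_i=\pi_i(\eta)-t^n.
$$
These elements have degrees $h$ and $n$. Let $\Gamma=\symm_k\times\symm_{r-k}$, and define
$$
\mathcal N_k:=\big(P[t]/(v_1,\dots,v_k,u_{k+1},\dots,u_r)\big)^{\sgn},
$$
the part on which $\Gamma$ acts by the sign character.

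\begin{proposition}\label{free}
The module $\mathcal N_k$ is free of finite rank over $\CC[t]$, with Hilbert
series $q^DN_k(q)/(1-q)$.
\end{proposition}

\begin{proof}
Consider the complex $K^\bullet=(P[t]\otimes\bigwedge^\bullet\CC^r)^\Gamma$ whose
differential is multiplication by
$$
\sum_{i\le k}v_i\epsilon_i+\sum_{i>k}u_i\epsilon_i.
$$
It consists of graded free $R[t]$-modules in cohomological degrees $0,\dots,r$,
and $H^r(K)=\mathcal N_k$. We claim that the fiber of $\bar K=K/tK$ at any point
$p\ne0$ of $M$ is exact.

By Lemma~\ref{semisimple}, $T_p=T'\times T''$, where $E$ is a unit in $T'$ and is
zero in $T''$. Since $\theta$ does not vanish at $p$, the component $\eta'\in T'$
of $\eta$ is nonzero. Let $r'=\dim T'$, and write $P_p=\prod_JP_J$ as in (P2).

If $J$ contains some $i>k$, then $u_i$ is a unit in $P_J$, so the Koszul complex
$P_J\otimes\bigwedge\CC^r$ is exact. The remaining sets $J$, if there are any,
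form one $\Gamma$-orbit, with stabilizer
$\symm_{r'}\times\symm_{k-r'}\times\symm_{r-k}$. They contribute to $\bar K_p$ the
tensor product of complexes
$$
\big(P'\otimes{\textstyle\bigwedge}\CC^{r'}\big)^{\symm_{r'}}\otimes
\big(P''\otimes{\textstyle\bigwedge}\CC^{r-r'}\big)^{\symm_{k-r'}\times\symm_{r-k}}.
$$
By Lemma~\ref{hooks}, the first factor is $\bigwedge T'$ with differential
$\eta'\wedge(-)$. This is exact because $\eta'\ne0$, and the claim follows.

Hence $\bar K$ has cohomology of finite length. It is a free complex of length
$r=\dim R$, so the acyclicity lemma \cite{PS} gives $H^i(\bar K)=0$ for $i<r$.
By the long exact sequence, $t$ acts surjectively on $H^i(K)$ for $i<r$ and
injectively on $H^r(K)$. The graded Nakayama lemma now shows that $K$ is a
resolution of $\mathcal N_k$, and that $\mathcal N_k$ is free of finite rank over
$\CC[t]$.

The $\symm_k$-module $\bigwedge^{k-i}\CC^k$ has Frobenius characteristic
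$\mathsf e_{k-i}\mathsf h_i$. In an alphabet $\mathbf X$ one has
$\sum_i(-u)^i\mathsf e_{k-i}\mathsf h_i=\mathsf e_k[\mathbf X(1-u)]$. By
Lemma~\ref{frob} and \eqref{mac}, the Hilbert series of $\mathcal N_k$, multiplied
by $(1-q)\Pi$, is therefore
$$
\big\langle F^+,\ \mathsf e_k[\mathbf X(1-q^n)]\,\mathsf e_{r-k}[\mathbf X(1-q^h)]\big\rangle
=q^D\big\langle F^-,\ \mathsf h_k[\mathbf X(1-q^n)]\,\mathsf h_{r-k}[\mathbf X(1-q^h)]\big\rangle.
$$
The Cauchy identity $\langle f,\mathsf h_r[\mathbf XA]\rangle=f[A]$, with
$A=z(1-q^n)+(1-q^h)$, shows that this equals $q^D\,\Pi\,N_k(q)$.
\end{proof}

Thus $q^DN_k(q)$ is the Hilbert series of the finite-dimensional space
$\mathcal N_k/t\mathcal N_k$, and each $\Nar(W,m,k;q)$ lies in $\NN[q^{\pm1}]$. By
\eqref{sums} their sum is a polynomial, so no negative powers occur. This
completes the proof of Theorem~\ref{narayana}.

\subsection{Summing the $q$-Kreweras numbers}

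Now let $\theta$ be admissible. Let $Z_{(k)}$ be the set of points of $Z$ whose
type has dimension less than $k$.

\begin{proposition}\label{skeleton}
For $0\le k\le r+1$ one has $H_{Z_{(k)}}(q)=\sum_{j<k}q^{jh}N_j(q)$.
\end{proposition}

\begin{proof}
Let $\mathcal Q=P[t]/(u_1v_1,\dots,u_rv_r)$. Since $\pi_i(\xi)=hu_iv_i$,
Lemma~\ref{hooks} identifies its sign component for $\symm_r$ as
$$
\mathcal Q^{\sgn}\cong
{\textstyle\bigwedge^r}T[t]\Big/\Big(\xi\wedge{\textstyle\bigwedge^{r-1}}T[t]\Big).
$$
This is a free $C$-module on one generator of degree $D$. By \eqref{hilbC}, its
Hilbert series is $q^D\Cat(W,m;q)/(1-q)$.

Let $\mathcal I_k\subset\mathcal Q$ be the ideal generated by the products
$u_J=\prod_{i\in J}u_i$ with $|J|=k$. Then $\mathcal I_0=\mathcal Q$ and
$\mathcal I_{r+1}=0$. Modulo $\mathcal I_{k+1}$, the element $u_J$ is killed by
$v_i$ for $i\in J$ and by $u_i$ for $i\notin J$. Multiplication by the $u_J$
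therefore gives an $\symm_r$-equivariant surjection
$$
\bigoplus_{|J|=k}P[t]\big/\big(v_i\ (i\in J),\ u_i\ (i\notin J)\big)
\longrightarrow\mathcal I_k/\mathcal I_{k+1}.
$$
The source is induced from $\Gamma$. On sign components we obtain a surjection
$\mathcal N_k\to\mathcal I_k^{\sgn}/\mathcal I_{k+1}^{\sgn}$ that raises degrees
by $kh$. By Proposition~\ref{free} and \eqref{sums}, the shifted Hilbert series of
the $\mathcal N_k$ add up to that of $\mathcal Q^{\sgn}$. Hence all of these
surjections are isomorphisms.

Regard $A=(\mathcal Q/\mathcal I_k)^{\sgn}$, with degrees lowered by $D$, as a
quotient ring of $C$. It has a filtration whose factors are shifts of
$\mathcal N_0,\dots,\mathcal N_{k-1}$. So it has no $t$-torsion, and its Hilbert
series is $\sum_{j<k}q^{jh}N_j(q)/(1-q)$. The ring $A/(t-1)$ is a quotient of
$\CC[Z]$, so it equals $\CC[Y]$, where $Y$ is the set of $p\in Z$ at which its
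fiber is nonzero. By (H3) it remains to prove $Y=Z_{(k)}$.

Let $p\in Z$ have a type of dimension $r'$. By Lemma~\ref{semisimple} and (P2), on
each factor $P_J$ of $P_p$ exactly $r'$ of the $u_i$ are units, and the others are
zero. If $r'\ge k$, the products of $k$ distinct $u_i$ generate the unit ideal of
$P_p$, so $p\notin Y$. If $r'<k$, these products all vanish in $P_p$. Then
$A/(t-1)$ has the same fiber at $p$ as $\CC[Z]$, so $p\in Y$.
\end{proof}

The order in Definition~\ref{krew-def} refines dimension, so
$$
\sum_{[X]:\,\dim X=k}G_X=H_{Z_{(k+1)}}-H_{Z_{(k)}}=q^{kh}N_k.
$$
By \eqref{palin}, the reversal of this polynomial is
$q^{rn-kh}N_k(q^{-1})=q^{(r-k)n}N_k(q)=\Nar(W,m,k;q)$. Together with \eqref{sums},
this proves Theorem~\ref{main}(ii).

\begin{remark}
By Lemma~\ref{semisimple}, $u_1,\dots,u_r$ is a system of parameters for the
Cohen--Macaulay ring $P$. The quotient, twisted by the sign character, has
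Frobenius series $q^DF$, where $F=F^-[\mathbf X(1-q^h)]/\Pi$. So $F$ is Schur
positive. For $m=sh+1$ the generating function \eqref{nar-def} equals
$F(z,zq^h,\dots,zq^{(s-1)h},q^{sh})$, which displays its positivity for all $s$ at
once.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible parameters and the proof of Theorem~\ref{main}(iii)}\label{sec:csp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A geometric model for $NC^{(s)}(W)$}

The line $\{p-u\partial_r:u\in\CC\}$ meets the discriminant at the eigenvalues $u$
of $U(p)$. We use Bessis's trivialization theorem and the accompanying properties
of his labels \cite[\S\S6--7, Theorem 7.20]{Be}, in the following form; see also
\cite{Do1}.

\begin{theorem}[Bessis]\label{bessis}
Fix distinct points $\gamma_0,\dots,\gamma_s\in\CC$ and a distinguished system of
paths to them from a distant base point. Monodromy around these points gives a
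bijection from the set of $p\in M$ for which the eigenvalues of $U(p)$ lie among
the $\gamma_i$ to the set of length-additive factorizations $c=w_0\cdots w_s$. The
point $p-\gamma_i\partial_r$ has type $[V^{w_i}]$. The $w_i$ stay constant when
$p$, the $\gamma_i$ and the paths move continuously.
\end{theorem}

We also use the known count $|NC^{(s)}(W)|=\Cat(W,sh+1;1)$; see \cite{Arm} and
\cite[\S13]{Be}. Scalar multiplication was used to realize cyclic actions on
factorizations in \cite{Be,Do2}.

\begin{proposition}\label{model}
The integer $m=sh+1$ is admissible. For every admissible $\theta$ of this degree
there is a type-preserving bijection $Z\to NC^{(s)}(W)$, under which scaling by
$e^{2\pi i/sh}$ becomes the map \eqref{action} or its inverse.
\end{proposition}

\begin{proof}
First take $\theta=hE^{s+1}$, the power being formed in the algebra $T$. By
Theorem~\ref{saito} this is an equivariant map of degree $sh+1$. It vanishes at
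$p\in M$ exactly when $U(p)^{s+1}=0$, which by Lemma~\ref{semisimple} means $p=0$.
In the same way, $p\in Z$ exactly when $U(p)^{s+1}=U(p)$. Since $U(p)$ is
diagonalizable, this means that each eigenvalue is $0$ or an $s$-th root of unity.

Apply Theorem~\ref{bessis} with $\gamma_0=0$ and with $\gamma_1,\dots,\gamma_s$ the
$s$-th roots of unity in cyclic order. Let the path to $0$ be a ray passing
between $\gamma_s$ and $\gamma_1$. Let the other paths travel along a large circle,
all in the same direction, and then radially inward. We obtain a type-preserving
bijection $Z\to NC^{(s)}(W)$.

Scaling $V$ by $e^{2\pi i\tau/sh}$ multiplies the eigenvalues by
$e^{2\pi i\tau/s}$. Let $\tau$ run from $0$ to $\pm1$, with the sign chosen so
that $\gamma_i$ moves to $\gamma_{i+1}$. The $i$-th path is then carried to the
$(i+1)$-st for $1\le i<s$. The last path is carried to a full turn along the large
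circle, followed by the path to $\gamma_1$. So the factors $w_1,\dots,w_s$ are
replaced by $cw_sc^{-1},w_1,\dots,w_{s-1}$. The remaining factor is determined by
the product, and this is \eqref{action}.

Next we check that $\theta$ is admissible. By \eqref{inv-ideal} and \eqref{hilbC},
the ring $(S/I_{\theta-\id})^W$ has dimension $\Cat(W,m;1)=|Z|$, so it is reduced.
The Jacobian $\det(d\theta-1)$ is $W$-invariant. It is nonzero in each local
factor of the complete intersection $S/I_{\theta-\id}$, since it generates the
socle. As an element of the reduced ring of invariants, it therefore takes a
nonzero value at each point of $Z$. So all fixed points of $\theta$ are simple.

Finally, we pass to an arbitrary admissible map as in \cite{Rh}. The admissible
maps form a nonempty Zariski open subset of a vector space, hence a connected set.
Their fixed points form a finite covering of it, with a fiberwise action of
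$W\times\ZZ/sh\ZZ$. All fibers are therefore isomorphic as
$W\times\ZZ/sh\ZZ$-sets. The type of a point is determined by its stabilizer in
$W$, so the proposition follows.
\end{proof}

\subsection{Putting it together}

Let $\zeta$ be as in Theorem~\ref{main}(iii). Scaling by $\zeta$ preserves
$Z_{\le X}$ and $Z_{<X}$, and $\zeta^{m-1}=1$. By (H2),
$$
\Krew(W,[X],m;\zeta)=G_X(\zeta^{-1})=\#\{p\in Z_X:\zeta p=p\}.
$$
By Proposition~\ref{model} this is the required number of fixed elements. The
proof of Theorem~\ref{main} is complete.

\subsection{Very good parameters for Weyl groups}

\begin{proposition}
For a Weyl group, every very good $m\ge2$ is admissible.
\end{proposition}

\begin{proof}
In types $B,C,D$ take $\theta=(x_1^m,\dots,x_r^m)$. In the other types
$\gcd(m,h)=1$. Then there is an equivariant $\theta$ of degree $m$, with
$\theta^{-1}(0)=\{0\}$, whose coordinates are killed by the Dunkl operators with
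parameter $m/h$ \cite{Ro,GG}. We adapt an argument of Etingof recorded in
\cite{ARR}. The Dunkl equations read
$$
d\theta=\frac mh\sum_{\alpha>0}\varphi_\alpha\,\alpha^\vee\otimes\alpha,
\qquad \varphi_\alpha=\frac{\alpha(\theta)}{\alpha},
$$
and $\sum_{\alpha>0}\alpha^\vee\otimes\alpha=h\cdot\id$. Let $v\in X^\circ$ be a
fixed point, so that $\varphi_\alpha(v)=1$ whenever $\alpha(v)\ne0$. Write
$V=X\oplus\bigoplus V_i$ according to the irreducible factors of $W_X$, and let
$h_i$ be their Coxeter numbers. By Schur's lemma $d\theta_v$ is a scalar
$\kappa_i$ on $V_i$, and then $\varphi_\alpha(v)=\kappa_i$ for the roots of the
$i$-th factor. Hence $d\theta_v=m$ on $X$, and
$\kappa_i=m+\frac mh h_i(\kappa_i-1)$. As $m\ne1$, no eigenvalue of $d\theta_v$
equals $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing $G_X$ and the proof of Theorem~\ref{classical}}\label{sec:classical}
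%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preparation}

Take any admissible $\theta$ in type $A$, and $\theta=(x_1^m,\dots,x_r^m)$ in types
$B,C,D$. Order the classes of each dimension by increasing lexicographic order of
$\nu'$. In type $D$, first list those with $|\nu|\le r-2$ in this way and then
those with $|\nu|=r$. Two classes with the same $\nu$ are listed consecutively and
treated as one.

Let $L_\nu$ be the polynomial displayed in Theorem~\ref{classical}. We must show
that $G_\nu=L_\nu$. The coefficient of $q^i$ in $G_\nu/(1-q)$ is the dimension of
the space of functions on $Z_\nu$ obtained from invariants of degree at most $i$
that vanish on $Z_{<\nu}$. We will exhibit enough such invariants to get
\begin{equation}\label{lower}
G_\nu/(1-q)\ \ge\ L_\nu/(1-q)\quad\text{coefficientwise},
\end{equation}
and then check that $\sum L_\nu=\Cat(W,m;q)=\sum G_\nu$. This forces equality.

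The invariants come from the classical Specht polynomials. Put $y_i=x_i$ in type
$A$ and $y_i=x_i^2$ otherwise. Write distinct variables $y_i$ in the cells of
$\nu$. Let $\delta_\nu$ be the product of the squared Vandermonde determinants of
the columns, which has degree $\|\nu\|-|\nu|$ in the $y_i$.

Suppose the cells are filled from a supply of values whose multiplicities form a
partition $\rho$, and that $\delta_\nu\ne0$. Each value occurs at most once in a
column, so $\nu'_1+\dots+\nu'_j\le\rho'_1+\dots+\rho'_j$ for all $j$. This has two
consequences.
\begin{enumerate}
\item[(a)] The partition $\rho'$ is not lexicographically smaller than $\nu'$.
\item[(b)] If $\rho=\nu$, then column $j$ contains exactly the values of
multiplicity at least $j$.
\end{enumerate}
Below, $g$ ranges over the polynomials in the cell variables that are symmetric
in each column. In case (b), taking differences of power sums of adjacent columns
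shows that $g$ realizes, in the same degree, every polynomial that is symmetric in
the values of each multiplicity.

For the sums, put $w_\nu=Q^{\|\nu\|}\qbin{N}{\mu}{Q}$ and
$\beta_l=Q^l\qbin{N+l-1}{l}{Q}$. Then
\begin{equation}\label{HL}
\sum_{|\nu|=l}w_\nu=\beta_l,\qquad
\sum_{|\nu|=l}Q^{-\ell(\nu)}w_\nu=\beta_l+(1-Q^N)\beta_{l-1}.
\end{equation}
These follow from the coefficients of $z^0$ and $z^1$ in the Hall--Littlewood
identity \cite[Chapter III]{Mac}
$$
\sum_\nu Q^{(\|\nu\|-|\nu|)/2}\prod_{j=1}^{\ell(\nu)}(1+zQ^{1-j})\,P_\nu(x;Q)
=\prod_i\frac{1+zx_i}{1-x_i},
$$
on taking the part of degree $l$ and setting $x=(Q,Q^2,\dots,Q^N)$.

\subsection{Type $A$}

By (a), the symmetrization of $\delta_\nu g$ vanishes on all earlier types. By (b),
its restriction to $X$ is a fixed function without zeros on $X^\circ$, times an
arbitrary invariant of $N(W_X)/W_X=\prod_j\symm_{\mu_j}$. We compute the Hilbert
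series of these invariants on the fixed points in $X^\circ$.

Let $k=\dim X=\ell(\nu)-1$. We may assume $0<k<m$, since \eqref{lower} is trivial
otherwise. The arrangement on $X$ is the braid arrangement of $\symm_{k+1}$. Its
logarithmic fields have an $\symm_{k+1}$-invariant basis
$\xi_1=\id,\xi_2,\dots,\xi_k$ with $\deg\xi_i=i$. Write $\theta|_X=\sum g_i\xi_i$.
The $g_i$ are invariant under $\prod_j\symm_{\mu_j}$, have degrees $m-i$, and
vanish simultaneously only at $0$.

The scheme $g_1=1$, $g_2=\dots=g_k=0$ has length $(m-1)\cdots(m-k)=p_X(m)$. It
contains the $p_X(m)$ fixed points in $X^\circ$, so it equals that set. The Hilbert
series we want is therefore
$$
\frac{(1-q)\prod_{i=1}^k(1-q^{m-i})}{\prod_j(q;q)_{\mu_j}}
=\frac1{[m]_q}\qbin{m}{\mu}{q}.
$$
This gives \eqref{lower}. The sum of the $L_\nu$ is $\Cat(W,m;q)$ by \eqref{HL}
with $Q=q$, $N=m$ and $l=r+1$.

The displayed polynomial is palindromic of degree
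$km-\binom{k+1}2-\sum_j\binom{\mu_j+1}2+1$. Also
$\|\nu\|=\binom{k+1}2+\sum_j\binom{\mu_j+1}2+\sum_j\nu'_j\nu'_{j+1}$. So reversing
$L_\nu$ gives
$$
q^{m(r+1-\ell(\nu))-\sum_j\nu'_j\nu'_{j+1}}\frac1{[m]_q}\qbin{m}{\mu}{q},
$$
which is the formula of \cite{RS}.

\subsection{Types $B,C$}

Put $Q=q^2$ and $N=\hat m$. Multiply $\delta_\nu g$ by the variables in all cells
of $\nu$, and symmetrize over $\symm_r$. Now (a) and (b) apply to the nonzero
values of the $y_i$. The resulting invariant vanishes on earlier types. On $Z_\nu$
it is $g$ times a nowhere zero function of degree $2\|\nu\|$.

At a point of $Z_\nu$, let $A_j(z)$ be the monic polynomial of degree $\mu_j$ whose
roots are the nonzero values of multiplicity $j$. This identifies $Z_\nu$ with the
set of factorizations $z^N-1=A'\prod_jA_j$ into monic polynomials of the prescribed
degrees. Comparing coefficients gives equations of degrees $1,\dots,N$ in the
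$y$-grading, whose leading forms have no nontrivial common zero. The number of
solutions equals the B\'ezout number, and the coefficients of $A'$ can be
eliminated by division. So the functions $g$ on $Z_\nu$ have Hilbert series
$\qbin{N}{\mu}{Q}$, which gives \eqref{lower}. By \eqref{HL},
$$
\sum_\nu L_\nu=\beta_0+\dots+\beta_r=\qbin{N+r}{r}{Q}=\Cat(B_r,m;q).
$$

\subsection{Type $D$}

For $|\nu|\le r-2$ we use the same invariants as in type $B$. They vanish on the
types of smaller dimension, where the $y_i$ take fewer than $\ell(\nu)$ nonzero
values. They vanish on the other earlier types by (a).

For $|\nu|=r$ we symmetrize the two families
$$
x_1\cdots x_r\,\delta_\nu\,g
\qquad\text{and}\qquad
\delta_\nu\,g\prod_{y_i\text{ not in column }1}y_i .
$$
Apart from $g$, they have degrees $2\|\nu\|-r$ and $2\|\nu\|-2\ell(\nu)$. Both
vanish wherever two coordinates are zero, and by (a) they vanish on the earlier
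types $\rho$ with $|\rho|=r$. Changing the sign of one coordinate preserves
$Z_\nu$. The first family is odd under this involution and the second is even, so
their contributions to \eqref{lower} add.

The first family is supported on the points with no zero coordinate, where $g$ has
Hilbert series $\qbin{N}{\mu}{Q}$ as before. For the second family, one value of
multiplicity $1$ is allowed to be zero. The relevant factorizations are then
$z^N-1=A'\prod_{j\ge2}A_j$ and $zA'=A_1A''$. The same reasoning gives the Hilbert
series $\qbin{N}{\mu_{\ge2}}{Q}\qbin{N+1-|\mu_{\ge2}|}{\mu_1}{Q}$. This proves
\eqref{lower}.

By the $Q$-Pascal rule, the second term of $L_\nu$ equals
$Q^{-\ell(\nu)}w_\nu+Q^Nw_{\nu^-}$. Here $\nu^-$ is obtained by deleting a part $1$
from $\nu$, and that summand is absent if $\mu_1=0$. By \eqref{HL} these second
terms add up to $\beta_r+\beta_{r-1}$. Hence
$$
\sum_\nu L_\nu=\qbin{N+r}{r}{Q}+q^r\qbin{N+r-1}{r}{Q}
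=\qbin{N+r-1}{r-1}{Q}\frac{1-Q^Nq^r}{1-q^r}=\Cat(D_r,m;q).
$$
This completes the proof of Theorem~\ref{classical}.

\end{document}
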